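\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\half}{\lceil k/2\rceil}

\title{Solving $k$-SUM with few linear queries by rounding a basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-SUM problem asks whether some $k$ out of $n$ given real numbers add up
to zero. Cardinal, Iacono, and Ooms proved that this problem, and more
generally linear degeneracy testing, has linear decision trees of depth
$O(n^3\log^3 n)$, and that a Las Vegas algorithm attains this number of queries
in time $\tilde O(n^{\half+8})$. We give a short proof of both statements. It
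analyzes one deterministic loop, built from binary search, Gaussian elimination
and sorting, by applying one consequence of Cramer's rule twice. It needs no
random sampling, cell decomposition, linear programming, or lattice reduction.

The resulting bounds are also slightly stronger than the original ones:
$O(n^3)$ queries, each on at most $2k+2$ input numbers, and time
$O(n^{\half+5})$, all in the worst case.
\end{abstract}

\section{Introduction}

In the $k$-SUM problem, $k$ is a constant, the input consists of $n$ real
numbers, and we must tell whether $k$ of them have sum zero. The textbook
solution sorts the sums of half-tuples and looks for a tie. It takes
$\tilde O(n^{\half})$ time, where $\tilde O$ hides polylogarithmic factors, and
makes about as many comparisons. It has been known since the work of Meyer auf
der Heide~\cite{MadH84} and Meiser~\cite{M93} that the number of linear tests on
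the input can be brought down to a polynomial whose degree does not depend
on~$k$. Cardinal, Iacono, and Ooms showed that one can have few tests and stay
close to the textbook running time. Their main result, which also covers linear
degeneracy testing ($k$-LDT), is the following.

\begin{theorem}[Cardinal, Iacono, and Ooms~\cite{CIO15}]\label{thm:cio}
Both $k$-SUM and $k$-LDT have linear decision trees of depth $O(n^3\log^3 n)$.
Both also have a Las Vegas algorithm in the RAM model that runs in time
$\tilde O(n^{\half+8})$ and makes $O(n^3\log^3 n)$ linear queries in
expectation.
\end{theorem}

\subsection{Our results}

We give a simpler proof of Theorem~\ref{thm:cio}. Like the textbook algorithm,
we sort the half-sums. Each comparison that is still open is a linear form in
the input. We pick a basis of these forms, and measure the basis forms to $O(n)$
bits relative to the largest of them. The comparisons that this fails to settle
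are too close to zero to span that largest form. So the rank of the open
comparisons drops, and $O(n)$ rounds of $O(n^2)$ queries finish the job.

Section~\ref{sec:query-complexity} makes this precise.
Section~\ref{sec:time-complexity} adds up the running time of the same
algorithm, which needs no modification to be fast.
Section~\ref{sec:query-size} observes that its queries have constant size.
Table~\ref{tab:results} compares the bounds. Shallower trees are known, and our
contribution is the simplicity of the argument.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
 & query size & \# queries & time\\
\hline
Cardinal, Iacono, Ooms~\cite{CIO15} & $n$ & $O(n^3\log^3 n)$ &
  $\tilde O(n^{\half+8})$, Las Vegas\\
\hline
Ezra, Sharir~\cite{ES19} & $n$ & $O(n^2\log n)$ & --\\
\hline
Kane, Lovett, Moran~\cite{KLM17} & $2k$ & $O(n\log^2 n)$ & --\\
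\hline
Theorem~\ref{thm:main}, Corollary~\ref{cor:size} & $2k+2$ & $O(n^3)$ &
  $O(n^{\half+5})$, deterministic\\
\hline
\end{tabular}
\caption{Bounds for $k$-SUM. A dash marks a result stated for decision trees
only.}
\label{tab:results}
\end{table}

\section{Definitions and previous work}

\subsection{Definitions}

Throughout, $k$ is a constant and $[n]=\{1,\dots,n\}$.

\begin{problem}[$k$-LDT]
Fix $c,\alpha_1,\dots,\alpha_k\in\Q$. Given $q\in\R^n$, decide whether
$c+\sum_{j=1}^k\alpha_jq_{i_j}=0$ for some $(i_1,\dots,i_k)\in[n]^k$.
\end{problem}

The $k$-SUM problem is the case $c=0$ and $\alpha_1=\dots=\alpha_k=1$. As
in~\cite{CIO15}, indices may repeat. Appendix~\ref{app:distinct} treats the
variant in which they may not.

A \emph{linear query} asks whether a chosen affine function of $q$ is at most
zero. Its \emph{size} is the number of coordinates of $q$ that it involves. A
\emph{linear decision tree} is a deterministic adaptive strategy for asking
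such queries, and its \emph{depth} is the largest number of queries it asks.
Running times refer to the model of~\cite{CIO15}, an integer RAM that sees $q$
only through linear queries. We use words of $\Theta(\log n)$ bits, and charge
for arithmetic on longer numbers.

\subsection{Previous results}

The proof in~\cite{CIO15} follows Meiser~\cite{M93}. It samples an
$\varepsilon$-net of the hyperplanes defined by the $k$-tuples, encloses $q$ in
a simplex by linear programming and ray shooting, and recurses on the
hyperplanes that cross the simplex. The time bound takes a second, larger net
and algorithms for two auxiliary variants of $k$-SUM. Ezra and
Sharir~\cite{ES19} lowered the depth by replacing the simplices with the prisms
of a vertical decomposition.

Kane, Lovett, and Moran~\cite{KLM17} reached near-linear depth, and theirs is
the simplest earlier proof of the depth bound that we know. It bounds an
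``inference dimension'' by a pigeonhole argument, deduces that a random sample
determines half of the remaining signs, and then obtains a deterministic tree
by counting cells and double sampling. It does not address the time bound of
Theorem~\ref{thm:cio}: their procedure tests each of the $\Theta(n^k)$
hyperplanes against a polyhedral cone. We borrow their change of variables,
which removes the coefficients of $k$-LDT.

The work closest to ours is that of Meyer auf der Heide~\cite{MadH84}, later
made uniform relative to an oracle by Fournier and Koiran~\cite{FK98}. He uses
binary search to trap the input in a cube so small that all hyperplanes meeting
it have a common point. He then projects from that point onto a facet of the
cube and recurses, which gives depth $O(n^4\log n)$. The principle that high
precision and a determinant bound force a drop in dimension is his. We apply it
to a basis of the open comparisons rather than to coordinates. The recursion
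then never creates a new hyperplane, so there is no projection to carry out and
no growth of coefficients to control.

The pattern of scaling by the largest entry, rounding, and repeating at most
$n$ times also occurs in the work of Frank and Tardos~\cite{FT87}. They replace
a vector by an integer vector on which all small integer forms keep their
signs, and Fischer, Polak, and Schmidt~\cite{FPS26} show that this can be done
for real inputs with additions and comparisons. That route also combines
polynomially many queries with time $n^{\half+O(1)}$. However, it relies on
lattice basis reduction, and the direct count ($n$ rounds, $n$ numbers,
$O(n^2)$ bits each) gives only $O(n^4)$ queries.

Splitting the tuples into halves is the classical idea of Horowitz and
Sahni~\cite{HS74}. None of the results in this subsection is used in our proof.

\section{Query complexity}
\label{sec:query-complexity}

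The following statement implies Theorem~\ref{thm:cio}. We prove its query bound
here and its time bound in Section~\ref{sec:time-complexity}.

\begin{theorem}\label{thm:main}
There is a deterministic RAM algorithm that solves $k$-LDT, and hence $k$-SUM,
with $O(n^3)$ linear queries in time $O(n^{\half+5})$. In particular, both
problems have linear decision trees of depth $O(n^3)$.
\end{theorem}

\subsection{Algorithm outline}

Let $d=kn+1$, and let $x\in\R^d$ have coordinates $x_0=c$ and
$x_{j,i}=\alpha_jq_i$ for $j\in[k]$ and $i\in[n]$. A linear query on $x$ is a
linear query on $q$. Denoting the unit vectors by $e_0$ and $e_{j,i}$, put
\[
F_1=\Bigl\{\,e_0+\sum_{j\le\half}e_{j,i_j} : i_j\in[n]\,\Bigr\},\qquad
F_2=\Bigl\{\,-\sum_{j>\half}e_{j,i_j} : i_j\in[n]\,\Bigr\},
\]
and $F=F_1\cup F_2$. The instance has a solution exactly when
$f\cdot x=g\cdot x$ for some $f\in F_1$ and $g\in F_2$. It is therefore enough
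to group the vectors $f\in F$ by the value of $f\cdot x$.

To do so, we keep $F$ partitioned into lists. In each round we compute an
explicit rational point $p$ that stands in for $x$, sort each list by
$f\cdot p$, and cut it at the large gaps.

\subsection{Bounding a linear combination}

Call an integer vector \emph{short} if its $\ell_1$-norm is at most $k+1$. The
difference of any two members of $F$ is short. Set
\[
\Delta=d\,(k+1)^d\qquad\text{and}\qquad T=\Delta^2+1,
\]
so that $\log T=O(n)$.

\begin{lemma}\label{lem:cramer}
Let $G\subseteq\mathbb{Z}^d$ be a set of short vectors, let $v\in\R^d$, and let
$t\ge0$. If $|g\cdot v|\le t$ for all $g\in G$, then $|h\cdot v|\le\Delta t$
for every short vector $h$ in the span of $G$.
\end{lemma}

\begin{proof}
Write $h=\sum_{i=1}^r\lambda_ig_i$ with $g_1,\dots,g_r\in G$ linearly
independent, so $r\le d$. Keep $r$ coordinates on which the $g_i$ are still
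independent. By Cramer's rule, each $\lambda_i$ is a ratio of two $r\times r$
determinants with short columns. The denominator is a nonzero integer. The
absolute value of the numerator is at most the product of the $\ell_1$-norms of
its columns, hence at most $(k+1)^d$. Thus $\sum_i|\lambda_i|\le\Delta$.
\end{proof}

\subsection{Rounding and cutting}

\begin{algorithm}[Grouping $F$ by value]\label{algo:group}
Start with a single list holding $F$ in any order, and repeat the following
steps.
\begin{enumerate}
\item Let $D$ be the set of differences $g-f$, where $g$ immediately follows
  $f$ in a list. Let $V$ be the span of $D$, and choose a basis $B\subseteq D$
  of $V$.
\item Find $a\in B\cup(-B)\cup\{0\}$ maximizing $a\cdot x$. If $a\cdot x\le0$,
  stop and return the lists.
\item For each $b\in B$, find
  $z_b=\lfloor T\,(b\cdot x)/(a\cdot x)\rfloor$ by binary search. Compute a
  point $p\in\Q^d$ with $b\cdot p=z_b$ for all $b\in B$.
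\item Sort each list by increasing $f\cdot p$. Then cut it between every two
  neighbors whose values $f\cdot p$ differ by more than $\Delta$.
\end{enumerate}
\end{algorithm}

Only steps 2 and 3 access the input. Step~2 takes at most $2d+1$ queries. In
step~3 we have $|b\cdot x|\le a\cdot x$, so $z_b$ is the largest integer
$z\in[-T,T]$ that passes the linear query
\[
(za-Tb)\cdot x\le0 .
\]
Binary search finds it with $O(\log T)$ queries. A round therefore makes
$O(d\log T)=O(n^2)$ queries. The point $p$ exists because $B$ is linearly
independent.

\begin{lemma}\label{lem:round}
Step~4 never separates two vectors $f,g$ with $f\cdot x=g\cdot x$, and it
always decreases the dimension of $V$.
\end{lemma}

\begin{proof}
If $f$ and $g$ share a list at the start of the round, then $g-f$ is short, and
it lies in $V$ by telescoping along that list.

Suppose also that $f\cdot x=g\cdot x$. Let $v=p-Tx/(a\cdot x)$. By step~3,
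$|b\cdot v|\le1$ for all $b\in B$, so Lemma~\ref{lem:cramer} gives
\[
|(g-f)\cdot p|=|(g-f)\cdot v|\le\Delta .
\]
Hence no cut falls between $f$ and $g$.

Now let $D'$ be the set of differences of neighbors after step~4, and let $V'$
be its span. New neighbors come from the same old list, so $V'\subseteq V$.
They were not cut apart, so $|h\cdot p|\le\Delta$ for all $h\in D'$. By
Lemma~\ref{lem:cramer}, $|h\cdot p|\le\Delta^2$ for every short $h\in V'$. On
the other hand, $a=\pm b$ for some $b\in B$, and $z_b=\pm T$ with the same
sign, so
\[
a\cdot p=T>\Delta^2 .
\]
Thus the short vector $a$ lies in $V$ but not in $V'$.
\end{proof}

By Lemma~\ref{lem:round}, the algorithm stops within $d+1$ rounds, after
$O(n^3)$ queries, and vectors of equal value end in the same list. Conversely,
when it stops we have $b\cdot x=0$ for all $b\in B$. Then $x$ is orthogonal to
$V$, and all vectors in a list have the same value. So the instance has a
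solution if and only if some returned list meets both $F_1$ and $F_2$. This
proves the query bound of Theorem~\ref{thm:main}. Since the algorithm is
deterministic, its executions for a given $n$ form a linear decision tree of
depth $O(n^3)$.

\section{Time complexity}
\label{sec:time-complexity}

We use the standard analysis of Gaussian elimination
(see~\cite{E67} or \cite[Section~3.3]{S86}). Bringing an $m\times m'$ integer
matrix to reduced row echelon form takes $O(mm'\min(m,m'))$ arithmetic
operations. After each pivot, every nonzero entry is, up to sign, a ratio of
two minors of the original matrix, where the empty minor is~$1$.

\begin{proof}[Proof of the time bound in Theorem~\ref{thm:main}]
Let $N=|F|\le2n^{\half}$. In step~1, run elimination on the matrix whose rows
are the members of $D$, and take as $B$ those whose rows receive a pivot. In
step~3, run it on the matrix with rows $(b,z_b)$, and read off $p$ by setting
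the free coordinates to zero. Both matrices have at most $N$ rows and $d+1$
columns, so this takes $O(Nn^2)$ operations. The same bound covers forming $D$,
writing down the $O(n^2)$ queries, and the $O(N\log N)$ operations of step~4.

As in Lemma~\ref{lem:cramer}, a minor with short rows has absolute value at
most $(k+1)^d$. A minor that uses the column of the $z_b$ has absolute value at
most $dT(k+1)^d$, by expansion along that column. So all matrix entries,
including the coordinates of $p$, are fractions of $O(n)$ bits. The same holds
for the values $f\cdot p$, which are signed sums of at most $k+1$ coordinates,
and for the coefficients of the queries.

With schoolbook arithmetic and Euclid's algorithm, an operation on such
fractions takes $O(n^2)$ time. The $O(n)$ rounds therefore take time
$O(n\cdot Nn^2\cdot n^2)=O(n^{\half+5})$.
\end{proof}

\section{Query size}
\label{sec:query-size}

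The queries in the original proof of Theorem~\ref{thm:cio} may involve all $n$
input numbers, and~\cite{CIO15} adds a blocking scheme to trade their size
against their number. In Algorithm~\ref{algo:group}, every query evaluates a
linear combination of at most two short vectors at $x$. It involves at most
$2k+2$ coordinates of $x$, and each of those depends on at most one input
number.

\begin{corollary}\label{cor:size}
Theorem~\ref{thm:main} holds with queries of size at most $2k+2$.
\end{corollary}

\appendix

\section{Distinct indices}
\label{app:distinct}

If $i_1,\dots,i_k$ must be distinct, only the final inspection of the lists
changes. Discard the members of $F$ whose half-tuple repeats an index, and let
$I(f)\subseteq[n]$ be the set of indices of a remaining member $f$. For a
returned list $L$, a set $S\subseteq[n]$ and $s\in\{1,2\}$, let $m_s(S)$ be the
number of $f\in L\cap F_s$ with $S\subseteq I(f)$. Then
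\[
\sum_{S}(-1)^{|S|}\,m_1(S)\,m_2(S)
=\sum_{f\in L\cap F_1}\ \sum_{g\in L\cap F_2}\
 \sum_{S\subseteq I(f)\cap I(g)}(-1)^{|S|}.
\]
The innermost sum is $1$ if $I(f)$ and $I(g)$ are disjoint and $0$ otherwise.
So the left-hand side counts the solutions with distinct indices that come from
$L$. Each $f$ contributes to at most $2^{\half}$ counters. Sorting these
contributions evaluates the sums for all lists in $O(N\log N)$ time, with no
further query.

\end{document}
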